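# A passive Bragg mirror for near-unity two-photon interference between remote quantum dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photons from separate quantum dots interfere imperfectly because each dot has its own noisy environment. For the n⁺–i–n⁺⁺ diode of Strobel *et al.*, a remote visibility of 74% was predicted. Here we show theoretically that a static Bragg grating, combined with the rejection of late detector clicks, selects a single temporal mode with efficiency and selectivity both approaching one. Its response is solved exactly, and the resulting visibility bound holds for any kind of noise. For the lifetime and line shape of that diode, a 33 cm grating gives a remote visibility above 99.2% while keeping more than 82% of the photons. No linear filter, even an active one, can keep more than 87% at this visibility. If only the spectrum and the mean emission time are assumed, a visibility above 96% and a yield above 52% are still guaranteed. The scheme needs no pump laser, modulator, memory or ancillary photon.

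---

Quantum networks and photonic processors rely on two-photon interference (TPI) between independent sources. Gated quantum dots (QDs) are strong candidates, since a diode fixes their charge state and tunes their wavelength. Strobel *et al.* [1] followed the linewidth of QDs in a unipolar diode over six decades in time. They found that the residual broadening builds up within about 9 ns, and used the model of Ref. [2] to predict a remote visibility of $(74.3\pm1.5)\%$. Leading measured values are 93% for GaAs QDs [3] and 88% for QDs in cavities [4].

Filtering can raise the visibility. However, band-pass filters and time gates trade efficiency against mode selectivity [5,6], and they reach unit visibility only as the brightness vanishes [7]. Gao *et al.* [7] pointed out that projection onto one temporal mode avoids this penalty. They proposed a laser-driven atomic buffer, for which they simulated an increase from about 70% to 98% at 61% of the original brightness. A quantum pulse gate, which is also laser-driven, recently gave purities above 90% for down-converted photons [8]. Purification by interference consumes additional photons [9].

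In the present study, the projection is obtained with passive, time-independent optics. Two properties of a triggered emitter make this possible: it emits nothing before the trigger, and its wave packet is close to an exponential. The underlying idea comes from signal analysis, where an all-pass network acting on a time-reversed record separates the exponential part from the remainder [10]. Gratings with rational reflection coefficients are known from inverse scattering [11], and a cavity has been used to produce heralded photons with a rising exponential envelope [12]. The contribution here is a causal device of finite length that performs the separation on the photon itself, together with guarantees on visibility and yield. All numbers follow from closed formulas. No experiment or simulation is reported.

## Mirror design and early-time response

Each photon is reflected from a Bragg grating, for instance through a circulator, and then enters the TPI beam splitter. The gate voltage tunes each QD to the Bragg frequency. Time is counted from the trigger, with fixed propagation delays removed. **Only clicks before a deadline $D$ are accepted.** The beam splitter acts on path and the deadline acts on time, so this is equivalent to gating each photon before interference.

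Let $x$ be the depth in the grating, measured as a group delay. The forward and backward envelopes obey the standard coupled-mode equations [13],

$$(\partial_t+\partial_x)a=-q(x)\,b,\qquad(\partial_t-\partial_x)b=q(x)\,a. \tag{1}$$

Choose a rate $\nu>0$ and a peak efficiency $0<\theta<1$. Define $z=\nu D$ and

$$\mu=\nu\coth z,\qquad \beta=\frac{\sqrt\theta\,\nu}{\sinh z},\qquad k=\sqrt{\mu^2-\beta^2},\qquad \sinh 2k\ell=\frac{k}{\beta}.$$

The grating occupies $0\le x\le D/2$ and has the profile

$$q(x)=\frac{2k}{\sinh[2k(\ell-x)]}. \tag{2}$$

This profile is bounded, because $\ell>D/2$. For any incident envelope $\psi$ that vanishes at $t<0$, the field reflected before the deadline is exactly (see Methods)

$$(G\psi)(t)=\beta\int_0^t e^{\mu(t-u)}\psi(u)\,du,\qquad 0<t<D. \tag{3}$$

The kernel is a product of a function of $t$ and a function of $u$, apart from the causal cut $u<t$. Most of the output appears shortly before $D$, when nearly all of the photon has entered, so the cut has little effect.

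More precisely, the largest singular value $s_1$ of $G$ maps a normalized input mode $f$ to a normalized output mode $g$, both supported in $(0,D)$:

$$s_1^2=\theta,\qquad f(t)\propto\sinh\nu(D-t),\qquad g(t)\propto\sinh\nu t. \tag{4}$$

All other singular values satisfy

$$s_n^2<\theta\varepsilon,\qquad \varepsilon=\frac{1}{\cosh^2z+(\pi/z)^2\sinh^2z}<4e^{-2z}. \tag{5}$$

For large $z$, the mode $f$ tends to a decaying exponential. The mirror returns this mode, time-reversed, before the deadline. Orthogonal modes are almost entirely delayed past the deadline or transmitted.

Since $\theta$ and $\varepsilon$ can be chosen independently, efficiency and selectivity do not compete. This is consistent with Ref. [6]: the trigger and the deadline supply the time dependence that any mode filter needs.

## Remote two-photon interference for arbitrary noise

Let $\rho$ be the state of one photon in a fixed polarization and spatial mode. It may be any density operator on $t\ge0$. Charge noise, spin noise, phonons and timing jitter are therefore all covered. Independent sources have the visibility $V=\mathrm{Tr}\,\rho_A\rho_B$ [2].

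Write $F=\langle f|\rho|f\rangle$, and let $\eta=\mathrm{Tr}\,G\rho G^\dagger$ be the fraction of photons accepted. Let $\delta$ be the weight of an accepted photon outside the mode $g$. Then

$$\eta\ge\theta F,\qquad \delta\le\frac{\varepsilon(1-F)}{F+\varepsilon(1-F)},\qquad \delta\le\frac{\varepsilon}{1-\varepsilon}\,\frac{\theta-\eta}{\eta}. \tag{6}$$

For any two independent sources with $\delta_A,\delta_B\le\delta\le\tfrac12$, the accepted photons have

$$V\ge(1-2\delta)^2. \tag{7}$$

If the two sources emit the same mixed state, this improves to $V\ge(1-\delta)^2$.

Equations (5)–(7) are the main result. **As $D\to\infty$ and $\theta\to1$, the visibility tends to one while the yield tends to the full population of the exponential mode.** The only requirement is that this population be nonzero. The sources may differ in lifetime, frequency and noise.

The last bound in Eq. (6) also shows that, for a calibrated grating, the accepted fraction alone certifies the visibility. For $n$ independent sources, the accepted photons have fidelity at least $(1-\delta)^n$ with $n$ identical photons.

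## Photon yield from lifetime and linewidth

The trion studied in Ref. [1] has the lifetime $1/\Gamma=652$ ps. We choose $\nu=\Gamma/2$, $D=5/\Gamma=3.26$ ns and $\theta=0.98$, which gives $\varepsilon<0.0105$. At a group index of 1.47 the grating is 33 cm long. Its coupling rises from about 1.2 m⁻¹ at the entrance to 0.8 mm⁻¹ at the far end.

Stationary frequency noise gives

$$\rho(t,u)=\Gamma e^{-\Gamma(t+u)/2}\,C(t-u),$$

where $C$ is the dephasing function. The unfiltered remote visibility is $V_0=\Gamma\int_0^\infty e^{-\Gamma\tau}|C|^2d\tau$. For $C\ge0$, in units where $\Gamma=1$ and with $m=e^{-D}$,

$$F\ge\frac{1}{1-m^2-2mD}\int_0^D\big[(1-2m)e^{-\tau}-2m\big]\,C(\tau)\,d\tau. \tag{8}$$

The Voigt profile used in Ref. [1] corresponds to $C=e^{-\sigma^2\tau^2/2}$. We take $\sigma=0.53\,\Gamma$, which gives a value of $V_0$ just below the one predicted there. The first row of Table I shows the outcome: the visibility deficit falls from 26% to less than 0.8%. The second row attributes the same deficit to pure dephasing, $C=e^{-\gamma|\tau|}$, with almost the same result.

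The noise model can also be dropped. Let $S(\omega)$ be the normalized stationary spectrum, as recorded with a Fabry-Perot interferometer, and let $\langle t\rangle$ be the mean emission time. For every state on $t\ge0$ and every $\kappa>0$, the population of the mode $f_\kappa=\sqrt\kappa\,e^{-\kappa t/2}$ obeys

$$\langle f_\kappa|\rho|f_\kappa\rangle\ \ge\ \int\frac{\kappa^2\,S(\omega)}{\omega^2+\kappa^2/4}\,d\omega\;-\;\kappa\langle t\rangle. \tag{9}$$

Equality holds for the transform-limited photon $f_\kappa$. A spectrum and a decay curve therefore guarantee both yield and visibility, as shown in the third row.

| Photon state | $V_0$ (%) | $F\ge$ | $\eta\ge$ (%) | $V\ge$ (%), any pair | $V\ge$ (%), equal states |
|---|---|---|---|---|---|
| Spectral diffusion, $\sigma=0.53\,\Gamma$ | 74.2 | 0.843 | 82.6 | 99.2 | 99.6 |
| Pure dephasing, $\gamma=0.173\,\Gamma$ | 74.3 | 0.850 | 83.3 | 99.2 | 99.6 |
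| Any state with the spectrum and $\langle t\rangle$ of row 1 | not fixed | 0.54 | 52.9 | 96.4 | 98.2 |
| Pure dephasing, $\gamma=2.95\,\Gamma$ | 14.5 | 0.262 | 25.6 | 88.8 | 94.3 |

**Table I.** Guaranteed yield and remote visibility for one fixed grating. "Any pair" refers to two sources that each satisfy the listed bound on $F$. The last row matches the visibility reported in Ref. [1] at the edge of the charge plateau.

A conventional coincidence window that keeps the same fraction $\eta^2$ of pairs gives only about 92% for the first row and 85% for the second.

## Fundamental limits and tolerances

Any non-amplifying linear filter, including an ideal pulse gate or memory, obeys

$$\eta^2V\le V_0 \tag{10}$$

for equal sources. At $V_0=74.3\%$ and $V\ge99.2\%$, this limits the yield to 86.6%. The passive mirror reaches more than 95% of that ceiling. For pure dephasing and $D\to\infty$, $\theta\to1$, its yield is $2V_0/(1+V_0)$. This differs from the ceiling $\sqrt{V_0}$ only at second order in $1-V_0$.

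The delay cannot be avoided. Consider any time-independent linear filter with deadline $D$, whose best-transmitted mode has population $F$ in a photon with decay curve $\Gamma e^{-\Gamma t}$. Then

$$\sqrt{s_2/s_1}+\sqrt{1-F}\ \ge\ e^{-\Gamma D/4}. \tag{11}$$

One of $s_2/s_1$ and $1-F$ is thus at least $\tfrac14e^{-\Gamma D/2}$. For a transform-limited photon, our grating with $\nu=\Gamma/2$ has $s_2/s_1<2e^{-\Gamma D/2}$ and $1-F=O(e^{-\Gamma D})$. Its exponential scaling with delay is optimal.

Three imperfections can be treated explicitly. The numbers refer to the first row of Table I.

- **Uniform propagation loss** only lowers $\mu$ in Eq. (3). The response stays exponential, so the design can compensate for the change in mode shape.
- **Time-stamp errors** of at most 10 ps can be handled by moving the deadline 10 ps earlier. Then $\eta>79\%$ and $V>99.1\%$. This requires faster detectors than the 350 ps devices used for TPI in Ref. [1].
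- **Grating errors** matter only through the impulse response $h(t)=\beta e^{\mu t}$ at $t<D$. If each grating has $\int_0^D|\Delta h|\,dt\le0.02$, then $V>98\%$. This corresponds to a relative error of about 1% in amplitude and phase.

## Conclusions

A static Bragg mirror and a detection deadline form an efficient single-mode filter for triggered emitters. For the unipolar diode of Ref. [1], they raise the predicted remote visibility from 74% to above 99%, at a yield close to the limit for all linear filters. The visibility bound does not depend on the origin or timescale of the noise.

The result is a prediction for post-selected events, whereas the values in Refs. [3,4] are measurements. Like the 74% estimate, it describes the overlap of single photons. Multiphoton emission, overlap between successive pulses and circulator loss are not included. The yield refers to the light incident on the grating.

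The main practical difficulty is to hold the grating phase over 33 cm, and we have not shown that present fabrication meets this tolerance. The length scales with the lifetime, so a Purcell-enhanced QD with a 200 ps lifetime would need about 10 cm.

## Methods

**Early-time response.** The definitions give $\mu=k\coth2k\ell$ and, since $\theta<1$, $k>\nu$. The function $\operatorname{artanh}(y)/y$ increases on $(0,1)$, so

$$2\ell=\frac{\operatorname{artanh}(k/\mu)}{k}>\frac{\operatorname{artanh}(\nu/\mu)}{\nu}=D.$$

For fields proportional to $e^{pt}$ with $\operatorname{Re}p>0$, Eq. (1) gives

$$\partial_x(|a|^2-|b|^2)=-2\operatorname{Re}p\,(|a|^2+|b|^2).$$

No light enters from behind, so $b(D/2)=0$. The ratio $r=b/a$ therefore satisfies $|r|<1$ throughout the grating. It obeys the Riccati equation

$$r'=2pr-q(1-r^2).$$

Put $B=q/2$ and $M=k\coth[2k(\ell-x)]$. Then $B'=2BM$, $M'=2B^2$, $B(0)=\beta$ and $M(0)=\mu$. The function $r_0=B/(p-M)$ solves the same equation, since both sides equal

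$$\frac{2BM}{p-M}+\frac{2B^3}{(p-M)^2}.$$

The difference $d=r-r_0$ obeys $d'=[2p+q(r+r_0)]d$. Integrating from $x=D/2$, where $r=0$, gives

$$r(0)=\frac{\beta}{p-\mu}-e^{-pD}\,r_0(D/2)\,\exp\Big[-\int_0^{D/2}q\,(r+r_0)\,dx\Big].$$

For $\operatorname{Re}p>M(D/2)+B(D/2)$ we have $|r_0|\le1$ everywhere. The factor multiplying $e^{-pD}$ is thus bounded and analytic in a right half-plane. By the Paley–Wiener theorem it is a causal transfer function, so the second term contributes only at $t\ge D$. The first term is the Laplace transform of $\beta e^{\mu t}$, which proves Eq. (3).

**Singular values.** The operator $G$ annihilates inputs supported beyond $D$. On $L^2(0,D)$ it is compact and injective. Let $G^\dagger G\psi=s^2\psi$ and $y=G\psi$. Equation (3) and its adjoint give

$$y'-\mu y=\beta\psi,\quad y(0)=0,\qquad s^2(\psi'+\mu\psi)=-\beta y,\quad\psi(D)=0.$$

Eliminating $\psi$ leaves the Sturm–Liouville problem

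$$y''=(\mu^2-\beta^2/s^2)\,y,\qquad y(0)=0,\qquad y'(D)=\mu\,y(D).$$

There are three cases.

1. A solution $y=\sinh\xi t$ requires $\xi\coth\xi D=\mu$, whose only positive root is $\xi=\nu$. It has $s^2=\beta^2/(\mu^2-\nu^2)=\theta$ and $\psi\propto y'-\mu y\propto\sinh\nu(D-t)$.
2. The solution $y=t$ is excluded, because $\mu D>1$.
3. A solution $y=\sin\xi t$ requires $\xi\cot\xi D=\mu$. This forces $\xi>\pi/D$, since $\xi\cot\xi D<1/D$ for $0<\xi<\pi/D$. Hence $s^2=\beta^2/(\mu^2+\xi^2)<\theta\varepsilon$.

This proves Eqs. (4) and (5).

**Visibility bound.** Write $G=\sqrt\theta\,|g\rangle\langle f|+E$, where $Ef=0$, $E^\dagger g=0$ and $\|E\|^2\le\theta\varepsilon$. With $w=\mathrm{Tr}\,E\rho E^\dagger$,

$$\eta=\theta F+w,\qquad\delta=w/\eta,\qquad w\le\theta\varepsilon(1-F).$$

The first two bounds in Eq. (6) follow directly. Substituting $\theta F=\eta-w$ gives $w\le\varepsilon(\theta-\eta+w)$, which is the third.

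For the accepted state $\tilde\rho=G\rho G^\dagger/\eta$, define $|v\rangle=\tilde\rho|g\rangle/\sqrt{1-\delta}$. The Cauchy–Schwarz inequality gives $\tilde\rho\ge|v\rangle\langle v|$, so $\|v\|\le1$. Thus $v=\sqrt{1-\delta}\,g+v_\perp$ with $\|v_\perp\|^2\le\delta$, and

$$\sqrt V\ge|\langle v_A|v_B\rangle|\ge\sqrt{(1-\delta_A)(1-\delta_B)}-\sqrt{\delta_A\delta_B}.$$

This proves Eq. (7). For equal states, $\mathrm{Tr}\,\tilde\rho^2\ge\langle g|\tilde\rho|g\rangle^2=(1-\delta)^2$.

**Yield for stationary noise.** Set $\Gamma=1$ and $\nu=1/2$. Then $f=(e^{-t/2}-me^{t/2})/\sqrt N$ with $N=1-m^2-2mD$, and $F=N^{-1}\int_0^DA(\tau)\operatorname{Re}C(\tau)\,d\tau$, where

$$\begin{aligned}A(\tau)&=2\int_0^{D-\tau}(e^{-t}-m)(e^{-t-\tau}-m)\,dt\\&=(1-2m)e^{-\tau}-2m+m^2\big[e^\tau+2(1+D-\tau)\big].\end{aligned}$$

Dropping the last term, which is positive, gives Eq. (8). The bracket in Eq. (8) is negative for $\tau>D$, so extending the integral to infinity keeps a valid lower bound.

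For Gaussian broadening, define

$$I(\sigma)=\int_0^\infty e^{-\tau-\sigma^2\tau^2/2}d\tau=\frac{\sqrt{\pi/2}}{\sigma}\,e^{1/(2\sigma^2)}\operatorname{erfc}\frac{1}{\sqrt2\,\sigma}.$$

At $\sigma=0.53$ we have $I(\sigma)=0.830$ and $V_0=I(\sqrt2\sigma)=0.742$. With $D=5$, $m=0.006738$ and $N=0.93258$,

$$F\ge\frac{(1-2m)I(\sigma)-2m\sqrt{\pi/2}/\sigma}{N}>0.843.$$

Equation (6) then gives $\delta<0.002$. For pure dephasing the integral in Eq. (8) is elementary, and $V_0=1/(1+2\gamma)$.

A coincidence window $|t_A-t_B|<\tau_c$ keeps the fraction $1-e^{-\tau_c}$ of pairs. Its visibility is $\int_0^{\tau_c}e^{-\tau}C^2d\tau/(1-e^{-\tau_c})$.

**Yield without a noise model.** Equation (9) is linear in $\rho$, so it suffices to treat a pure state $\psi$ with finite $\langle t\rangle$. Define

$$\phi(t)=\int_t^\infty e^{-\kappa(u-t)/2}\psi(u)\,du.$$

Since $\phi'=\kappa\phi/2-\psi$,

$$|\psi|^2-|\psi-\kappa\phi|^2=-\kappa\,(|\phi|^2)'.$$

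Multiply by $t$ and integrate over $t>0$. The boundary term vanishes along a sequence $t\to\infty$, because $\phi$ is square integrable. Dropping the nonnegative integral of $t|\psi-\kappa\phi|^2$ gives

$$\langle t\rangle\ge\kappa\int_0^\infty|\phi|^2dt.$$

For $t<0$ we have $\phi(t)=e^{\kappa t/2}\phi(0)$, so $\kappa^2\int_{-\infty}^0|\phi|^2dt=|\langle f_\kappa|\psi\rangle|^2$. Parseval's theorem gives $\int_{-\infty}^\infty|\phi|^2dt=\int S(\omega)\,d\omega/(\omega^2+\kappa^2/4)$. Combining these three relations proves Eq. (9).

For the spectrum of row 1 and $\kappa=\langle t\rangle=1$, the right side of Eq. (9) is $2I(\sigma)-1>0.659$. The mode overlap is $\langle f|f_1\rangle=(1-m-mD)/\sqrt N>0.9936$. The triangle inequality for the Bures angle gives

$$\arccos\sqrt F\le\arccos\sqrt{0.659}+\arccos0.9936,$$

so $F>0.54$.

**Limits.** Any non-amplifying filter has $\|G\|\le1$. Hence $\eta^2V=\mathrm{Tr}\,(G\rho G^\dagger)^2\le\mathrm{Tr}\,\rho^2=V_0$, which is Eq. (10).

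For Eq. (11), let $G$ be any causal convolution on $(0,D)$. The claim is trivial if $s_2=s_1$. Otherwise write $G=s_1|g\rangle\langle f|+E$ with $\|E\|=s_2$.

The map $(J\psi)(t)=\psi^*(D-t)$ satisfies $JGJ=G^\dagger$. Since $s_1$ is simple, $|g(t)|=|f(D-t)|$. Let $P_<$ and $P_>$ project onto times before and after $D/2$. Causality gives $P_<GP_>=0$, so

$$s_1\|P_>f\|^2=s_1\|P_<g\|\,\|P_>f\|\le s_2.$$

Splitting $\rho^{1/2}$ into its parts along and orthogonal to $f$, in the Hilbert–Schmidt norm, gives

$$e^{-\Gamma D/4}=\|P_>\rho^{1/2}\|_2\le\|P_>f\|+\sqrt{1-F}.$$

This proves Eq. (11). For our grating and a transform-limited photon, $1-F=1-(1-m-mD)^2/N\le2m/N$.

**Tolerances.** A uniform amplitude damping rate $\alpha$ replaces $p$ by $p+\alpha$, and hence $\mu$ by $\mu-\alpha$.

For time-stamp errors of at most $j$, accept stamps before $D-j$. Assuming equal detectors, the filter becomes $WG$. Here $0\le W(t)\le1$, with $W=1$ for $t<D-2j$ and $W=0$ for $t>D$. The output probability density is at most $\int_0^Dh^2dt<1.05\,\Gamma$, so the new yield obeys $\eta'\ge\eta-2.1\,\Gamma j$. Measured relative to the mode $Wg/\|Wg\|$, the error obeys $\delta\le\theta\varepsilon(1-F)/\eta'$.

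For a grating error, Young's inequality gives $\|\Delta G\|\le\Delta\equiv\int_0^D|\Delta h|\,dt$. The triangle inequality in the Hilbert–Schmidt norm then gives, for $\Delta<\sqrt{\theta F}$,

$$\delta\le\left[\frac{\sqrt{\theta\varepsilon(1-F)}+\Delta}{\sqrt{\theta F}-\Delta}\right]^2.$$

The quoted values follow from Eq. (7) with $F\ge0.843$. For comparison with $\Delta=0.02$, the ideal response has $\int_0^Dh\,dt=1.87$.
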